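\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\fqk}{\mathbb F_{q^k}}
\newcommand{\fqn}{\mathbb F_{q^n}}
\newcommand{\sS}{\mathscr S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Maximum symmetric rank-distance codes]{New maximum symmetric rank-distance codes of arbitrary length and distance}
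\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An additive code of symmetric bilinear forms on $\fq^n$ with minimum rank-distance $d$ is called maximum if it attains Schmidt's bound. Tang and Zhou constructed maximum $(n-2)$-codes for odd $q$ and $n=6,8,10$, and expected their construction to work for every even $n\ge6$. We prove this, extend the construction to all even $n$ and $d$ with $4\le d\le n$, and show that it gives a maximum code exactly when the twisting parameter is a non-square. We also determine the equivalences within this family. For $d=n/3+2$ the number of classes grows exponentially with $n$. Together with two further constructions, this yields maximum codes inequivalent to Schmidt's codes, their duals and their punctures for all $3\le d\le n$ such that $q$ is odd and $d$ is even, or $q$ is an odd square, or $q>2$ is even and $d$ is odd.
\end{abstract}

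\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $q$ is a prime power and $\sS_n(q)$ is the space of symmetric bilinear forms on an $n$-dimensional vector space over $\fq$. The \emph{rank-distance} of two forms is the rank of their difference. For $1\le d\le n$, a \emph{$d$-code} is a subset of $\sS_n(q)$ whose distinct elements have distance at least $d$. It is \emph{additive} if it is closed under addition. Schmidt proved the following bound.

\begin{theorem}[\cite{S10,S15,S20}]\label{th:bound}
Every additive $d$-code $\cC\subseteq\sS_n(q)$ satisfies
\[
|\cC|\le\begin{cases}q^{n(n-d+2)/2},&\text{if $n-d$ is even},\\ q^{(n+1)(n-d+1)/2},&\text{if $n-d$ is odd}.\end{cases}
\]
\end{theorem}

Additive codes attaining equality are called \emph{maximum}. For even $d$ a non-additive code can be larger; see \cite{MZ} for recent results. Our subject is the additive case.

Write $\Tr$ and $\N$ for the trace and the norm from $\fqn$ to $\fq$. When $n-d$ is even and $\gcd(s,n)=1$, the bound is attained by Schmidt's code \cite{S10,S15}
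\begin{equation}\label{eq:S}
\cS_{n,d,s}=\Big\{\Tr\Big(b_0xy+\sum_{i=1}^{(n-d)/2}b_i\big(x^{q^{si}}y+xy^{q^{si}}\big)\Big): b_i\in\fqn\Big\}.
\end{equation}
If $n$ and $q$ are odd and $d\ge3$, its Delsarte dual is again a maximum code, of odd minimum distance $n-d+3$; see \cite{S15,S20}. Codes with $n-d$ odd come from \emph{puncturing}, that is, restricting all forms to a hyperplane. This lowers ranks by at most $2$, so it turns a maximum $(d+2)$-code in $\sS_{n+1}(q)$ into a maximum $d$-code in $\sS_n(q)$ whenever $n-d$ is odd. We call a maximum code \emph{classical} if it is equivalent to one of the codes \eqref{eq:S}, to one of these duals, or to a puncture of either. Every classical code is $\fq$-linear.

Further constructions are known at the two ends of the range. Maximum $n$-codes correspond to commutative semifields \cite{Kantor}, and non-classical maximum $2$-codes appear in \cite{LLTZ,Zhou}. In between, Tang and Zhou \cite{TZ} found non-classical maximum $(n-2)$-codes for odd $q$ and $n=6,8,10$. Their proof evaluates minors of a Dickson matrix separately for each $n$, and they left the case of general even $n$ open. Our main result settles it and treats all even distances $d\ge4$ at once.

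\begin{theorem}\label{th:main}
Let $n=2k$ and $d=2r+2$ with $1\le r<k$. Let $0<s<n$ with $\gcd(s,n)=1$, and let $\eta\in\fqn^*$. Define
\begin{align*}
\cT_{n,d,s,\eta}=\Big\{\Tr\Big(&b_kx^{q^k}y+\sum_{i=r+1}^{k-1}b_i\big(x^{q^{si}}y+xy^{q^{si}}\big)+\eta b_r\big(x^{q^{sr}}y+xy^{q^{sr}}\big)\Big):\\
&b_r,b_k\in\fqk,\ b_{r+1},\dots,b_{k-1}\in\fqn\Big\}.
\end{align*}
Then $\cT_{n,d,s,\eta}$ is a maximum $\fq$-linear $d$-code if and only if $q$ is odd and $\eta$ is a non-square in $\fqn$.
\end{theorem}

The codes of \cite{TZ} are the case $d=n-2$. The idea of confining extreme coefficients to multiples of $\fqk$ comes from that paper and from the earlier works \cite{TrZ,LLTZ}. Our proof inserts an indeterminate $Y$ into the Dickson matrix. The resulting determinant controls the rank at $Y=1$ and is the square of a Pfaffian at $Y=-1$.

The same determinant gives a second family over fields of odd square order, and a method of Kantor gives a third in characteristic two. Combining the three, we obtain the following.

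\begin{theorem}\label{th:range}
Let $3\le d\le n$. Then $\sS_n(q)$ contains a non-classical maximum $d$-code in each of the following cases:
\begin{itemize}
\item[(a)] $q$ is odd and $d$ is even;
\item[(b)] $q$ is an odd square;
\item[(c)] $q>2$ is even and $d$ is odd.
\end{itemize}
\end{theorem}

For $3\le d\le n-2$, the only earlier non-classical examples that we know of, apart from small computer results, are the codes of \cite{TZ} and their punctures. We make no claim of novelty for $d\ge n-1$, where semifields already supply examples.

Section \ref{sec:pre} fixes notation and introduces the determinant. Theorem \ref{th:main} is proved in Section \ref{sec:proof}, and the other two constructions are given in Section \ref{sec:further}. In Section \ref{sec:equi} we classify the codes $\cT_{n,d,s,\eta}$ up to equivalence and prove Theorem \ref{th:range}. Section \ref{sec:conclu} lists the cases that remain open.

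\section{Preliminaries}\label{sec:pre}

Let $\sigma\colon x\mapsto x^{q^s}$ be a generator of $\mathrm{Gal}(\fqn/\fq)$, and let $\Omega$ be an algebraic closure of $\fq$. Every symmetric bilinear form $B$ on $\fqn$ has a unique expression
\[
B(x,y)=\Tr\Big(x\sum_{i\in\mathbb Z_n}c_iy^{\sigma^i}\Big)=\sum_{i,j\in\mathbb Z_n}c_{j-i}^{\sigma^i}\,x^{\sigma^i}y^{\sigma^j}.
\]
The coefficients $c_i=c_i(B)\in\fqn$ are subject only to $c_{-i}=c_i^{\sigma^{-i}}$. The map $x\mapsto(x^{\sigma^i})_i$ identifies $\fqn\otimes_{\fq}\Omega$ with $\Omega^n$. The extension of $B$ to $\Omega^n$ has the symmetric \emph{Dickson matrix}
\[
D(B)=\big(c_{j-i}^{\sigma^i}\big)_{0\le i,j<n}
\]
as its Gram matrix. In particular $\rank B=\rank D(B)$.

For $a\in\fqn^*$ and $\rho\in\Aut(\fqn)$, put $B_a(x,y)=B(ax,ay)$ and $B^\rho(x,y)=B(x^{\rho^{-1}},y^{\rho^{-1}})^\rho$. Both forms have the same rank as $B$, and
\begin{equation}\label{eq:scale}
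c_i(B_a)=a^{1+\sigma^i}c_i(B),\qquad c_i(B^\rho)=c_i(B)^\rho .
\end{equation}

Two codes are \emph{equivalent} if, in terms of Gram matrices, one is the image of the other under a map $S\mapsto aP^TS^\rho P+S_0$, where $a\in\fq^*$, $P\in\mathrm{GL}(n,q)$, $\rho\in\Aut(\fq)$ and $S_0$ is symmetric. For additive codes one may take $S_0=0$, so an additive code equivalent to an $\fq$-linear code is itself $\fq$-linear. Two $\fq$-linear codes $\cC,\cC'$ on $\fqn$ are equivalent if and only if
\begin{equation}\label{eq:equiv}
\cC'=\{B^\rho(g(x),g(y)):B\in\cC\}
\end{equation}
for some $\rho\in\Aut(\fqn)$ and some $\fq$-linear bijection $g$ of $\fqn$.

We now introduce the determinant. For $a\in\fqn$ write $[a]=\diag(a,a^\sigma,\dots,a^{\sigma^{n-1}})$, and let
\[
C=C(Y)=\begin{pmatrix}0&I_{n-1}\\ Y&0\end{pmatrix}.
\]
For every integer $i$, row $j$ of $C^i$ has a single nonzero entry. It equals $Y^{\lfloor (j+i)/n\rfloor}$ and lies in column $j+i \bmod n$. The next lemma collects standard properties of the reduced norm of a skew polynomial (compare \cite{Sheekey}). We include the short proof.

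\begin{lemma}\label{lem:det}
Let $u\le v$ be integers and $a_u,\dots,a_v\in\fqn$. Put $M(Y)=\sum_{i=u}^v[a_i]C^i$ and $\Delta(Y)=\det M(Y)$.
\begin{itemize}
\item[(i)] Applying $\sigma$ to the coefficients of $M$ gives $CMC^{-1}$. Hence $\Delta\in\fq[Y,Y^{-1}]$.
\item[(ii)] Only the powers $Y^u,\dots,Y^v$ occur in $\Delta$. For $i\in\{u,v\}$ the coefficient of $Y^i$ is $(-1)^{i(n-1)}\N(a_i)$.
\item[(iii)] If $\omega\in\Omega^*$ and $M(\omega)$ has rank $n-\kappa$, then $(Y-\omega)^\kappa$ divides $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $C[a]C^{-1}=[a^\sigma]$.

For (ii), expand $\Delta$ by linearity in each row. A term arises by choosing an index $i_j\in[u,v]$ for each row $j$, and it vanishes unless $j\mapsto j+i_j$ permutes $\mathbb Z_n$. In that case its exponent of $Y$ is
\[
\sum_j\lfloor(j+i_j)/n\rfloor=\frac1n\sum_ji_j\in[u,v].
\]
The exponent $i\in\{u,v\}$ occurs only when all $i_j$ equal $i$. The corresponding term is $\det([a_i]C^i)=\N(a_i)\big((-1)^{n-1}Y\big)^i$.

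For (iii), multiply $M$ on the left by a constant invertible matrix so that $\kappa$ rows vanish at $Y=\omega$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

In this section $n=2k$ and $1\le r<k$. For $0\le j\le k$ let
\[
\cD_j=\{B\in\sS_n(q): c_i(B)=0\text{ for }0\le i<j\}.
\]
Since $c_k\in\fqk$, we have $|\cD_j|=q^{n(k-j)+k}$. In this notation
\[
\cT_{n,d,s,\eta}=\{B\in\cD_r: c_r(B)\in\eta\fqk\}.
\]
This is an $\fq$-space of size $q^{n(k-r)}=q^{n(n-d+2)/2}$, so only its minimum rank is in question. We shall prove the following exact statement.

\begin{theorem}\label{th:coset}
Let $q$ be odd and $c\in\fqn^*$. There is a form $B\in\cD_r$ with $c_r(B)=c$ and $\rank B\le2r+1$ if and only if $c$ is a square in $\fqn$.
\end{theorem}

The argument has three steps.
\begin{itemize}
\item \textbf{Step 1.} We find the minimum rank of $\cD_j$ (Lemma \ref{lem:min}).
\item \textbf{Step 2.} A Pfaffian shows that $c$ must be a square (Lemma \ref{lem:pf}).
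\item \textbf{Step 3.} Starting from $\cD_{r+1}$ or $\cD_{r-1}$, we realize every square.
\end{itemize}

\subsection{The minimum rank of $\cD_j$}
Let $1\le j\le k$ and $B\in\cD_j$ with $c_j\ne0$. Put
\[
M(Y)=\sum_{i=j}^{n-j}[c_i]C^i,
\]
so that $M(1)=D(B)$. As $n$ is even and $\N(c_{n-j})=\N(c_j)$, Lemma \ref{lem:det}(ii) gives
\begin{equation}\label{eq:P}
\Delta(Y)=(-1)^j\N(c_j)\,Y^jP(Y),
\end{equation}
where $P$ is a monic polynomial of degree $n-2j$ with $P(0)=1$. By Lemma \ref{lem:det}(iii),
\begin{equation}\label{eq:div}
(Y-1)^{n-\rank B}\ \text{ divides }\ P(Y).
\end{equation}

\begin{lemma}\label{lem:min}
For $1\le j\le k$, the least rank of a nonzero form in $\cD_j$ is $2j$. Every $B\in\cD_j$ of rank $2j$ has $c_j(B)\ne0$.
\end{lemma}

\begin{proof}
Let $0\ne B\in\cD_j$, and let $i\le k$ be the least nonnegative index with $c_i\ne0$. Then $i\ge j$, and \eqref{eq:div}, applied with $i$ in place of $j$, gives $\rank B\ge2i$. This proves the lower bound and the last assertion.

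For $j=k$ the lower bound is $n$, so it is attained. For $j<k$ we have $|\cD_j|>q^{(n+1)(k-j)}$, so $\cD_j$ is not a $(2j+1)$-code by Theorem \ref{th:bound}.
\end{proof}

\subsection{The leading coefficient is a square}

\begin{lemma}\label{lem:pf}
Let $q$ be odd. If $B\in\cD_r$ has $c_r\ne0$ and $\rank B\le2r+1$, then $c_r$ is a square in $\fqn$.
\end{lemma}

\begin{proof}
Take $j=r$ above. By \eqref{eq:div}, $P(Y)=(Y-1)^{n-2r-1}(Y-\xi)$ for some $\xi$. Since $n$ is even, $\xi=P(0)=1$. Thus $P(Y)=(Y-1)^{n-2r}$, and \eqref{eq:P} yields
\[
\Delta(-1)=2^{n-2r}\N(c_r).
\]

The matrix $M(Y)$ has zero diagonal. It agrees with $D(B)$ above the diagonal and with $Y\,D(B)$ below it. Hence $A=M(-1)$ is an alternating matrix, and $\Delta(-1)=\Pf(A)^2$.

The matrix $Q=C(-1)$ is a signed permutation matrix, so $Q^{-1}=Q^T$. Its determinant is $(-1)^{n-1}\cdot(-1)=1$. By Lemma \ref{lem:det}(i),
\[
\Pf(A)^\sigma=\Pf(QAQ^T)=\det(Q)\Pf(A)=\Pf(A).
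\]
So $\Pf(A)\in\fq$, and $\N(c_r)=\big(\Pf(A)/2^{k-r}\big)^2$ is a square in $\fq$. Equivalently, $c_r$ is a square in $\fqn$.
\end{proof}

\subsection{Every square occurs}
Let $q$ be odd, and put
\[
\Sigma=\{c_r(B): 0\ne B\in\cD_r,\ \rank B\le2r+1\}.
\]
By Lemmas \ref{lem:min} and \ref{lem:pf}, $\Sigma$ consists of nonzero squares.

Let $W_0=\ker\Tr$, and define
\[
\partial B(x,y)=B\big(x-x^{\sigma^{-1}},\,y-y^{\sigma^{-1}}\big).
\]
The map $x\mapsto x-x^{\sigma^{-1}}$ has kernel $\fq$ and image $W_0$. So $\partial B$ has the same rank as the restriction $B|_{W_0}$. Expanding the definition gives
\[
c_i(\partial B)=c_i+c_i^\sigma-c_{i+1}-c_{i-1}^\sigma .
\]
Consequently, for $0\le j<k$,
\begin{equation}\label{eq:partial}
B\in\cD_{j+1}\ \Longrightarrow\ \partial B\in\cD_j\ \text{ and }\ c_j(\partial B)=-e_j\,c_{j+1}(B),
\end{equation}
where $e_0=2$ and $e_j=1$ for $j\ge1$.

\begin{lemma}\label{lem:Z}
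There are $c\in\fqn^*$, $\varepsilon\in\{1,-1\}$ and an $\fq$-subspace $Z\subseteq\fqn$ with $\dim Z>k$ such that
\[
c\,\big(z^{-\varepsilon}\big)^{1+\sigma^{r+\varepsilon}}\in\Sigma\qquad\text{for all }0\ne z\in Z.
\]
\end{lemma}

\begin{proof}
\textbf{Case 1:} $2r+2>k$. By Lemma \ref{lem:min} there is $B\in\cD_{r+1}$ of rank $2r+2$, and $c_{r+1}(B)\ne0$. Let
\[
Z=\{z:\Tr(zx)=0\text{ for all }x\in\rad B\},
\]
which has dimension $2r+2$. For $0\ne z\in Z$ put $a=z^{-1}$. Then $\rad B_a=z\rad B$ lies in $W_0$ and has dimension $n-2r-2$. Hence $\rank\partial B_a\le 2r+1$. By \eqref{eq:scale} and \eqref{eq:partial}, $\partial B_a\in\cD_r$ and
\[
c_r(\partial B_a)=-c_{r+1}(B)\,a^{1+\sigma^{r+1}}.
\]
This is the assertion with $\varepsilon=1$.

\textbf{Case 2:} $2r+2\le k$. Choose $B\in\cD_{r-1}$ with $c_{r-1}(B)\ne0$ and $\rank B\le2r-1$. Lemma \ref{lem:min} provides such a form if $r\ge2$, and $\Tr(x)\Tr(y)$ will do if $r=1$. Let $Z=\rad B$, so that $\dim Z\ge n-2r+1>k$.

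For $0\ne z\in Z$ we have $\fq\subseteq\rad B_z$. So $B_z$ is the pull-back of a form on $W_0$ under $x\mapsto x-x^{\sigma^{-1}}$. Extend that form to a symmetric form $B'$ on $\fqn$. Then $\partial B'=B_z$ and $\rank B'\le\rank B+2\le2r+1$.

Adding $\Tr(x)\Tr(by)+\Tr(bx)\Tr(y)$ to $B'$ leaves $B'|_{W_0}$ unchanged and adds $2b$ to $c_0(B')$. We may therefore assume $B'\in\cD_1$. Since $\partial B'\in\cD_{r-1}$, repeated use of \eqref{eq:partial} shows that $B'\in\cD_r$ and
\[
c_r(B')=-e_{r-1}^{-1}\,c_{r-1}(B)\,z^{1+\sigma^{r-1}}.
\]
This is the assertion with $\varepsilon=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:coset}]
It remains to show that $\Sigma$ contains all nonzero squares. Let $H=\{a^{1+\sigma^r}:a\in\fqn^*\}$ and $G=\fqn^*/H$. By \eqref{eq:scale} and Lemma \ref{lem:Z}, $\Sigma$ is a nonempty union of cosets of $H$. With $t=\gcd(r,n)=\gcd(sr,n)$, we have
\[
|G|=\gcd(q^{sr}+1,q^n-1)=\begin{cases}2,&\text{if $n/t$ is odd},\\ q^t+1,&\text{if $n/t$ is even}.\end{cases}
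\]
In the first case $H$ is the group of squares, and we are done.

Suppose that $n/t$ is even, and let $\N'$ be the norm from $\fqn$ to $\F_{q^{2t}}$. Then $H=\{x:\N'(x)\in\F_{q^t}^*\}$, because both subgroups have index $q^t+1$. Given $\xi\in\fqn^*$, the condition $\N'(z)\in\N'(\xi)\F_{q^t}$ on $z\in Z$ consists of $t$ homogeneous equations of degree $n/(2t)$ over $\fq$. The degrees sum to $k<\dim Z$, so there is a nonzero solution by the Chevalley--Warning theorem. Thus $Z$ meets every coset of $H$.

By Lemma \ref{lem:Z}, the image of $\Sigma$ in $G$ now contains a coset of $G^{1+\sigma^{r+\varepsilon}}$. Since $\sigma^r$ acts on $G$ by inversion,
\[
G^{1+\sigma^{r+\varepsilon}}=G^{1-\sigma^{\varepsilon}}\supseteq G^{1-\sigma^{\varepsilon r}}=G^2 .
\]
The image of $\Sigma$ is also contained in $G^2$, so it equals $G^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $q$ be odd and $\eta$ a non-square, and let $B$ be a nonzero codeword. If $c_r(B)=0$, then $B\in\cD_{r+1}$ and $\rank B\ge 2r+2$ by Lemma \ref{lem:min}. Otherwise $c_r(B)\in\eta\fqk^*$ is a non-square, because every element of $\fqk$ is a square in $\fqn$. Then $\rank B\ge2r+2$ by Lemma \ref{lem:pf}.

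If $q$ is odd and $\eta$ is a square, Theorem \ref{th:coset} with $c=\eta$ gives a nonzero codeword of rank less than $d$.

If $q$ is even, every form in $\cD_1$ is alternating, since its Dickson matrix is symmetric with zero diagonal. For even $n$ and $d$, a $d$-code of alternating forms has at most $q^{(n-1)(n-d+2)/2}$ elements \cite{DG}. So $\cT_{n,d,s,\eta}$ is too large to be a $d$-code.
\end{proof}

\begin{remark}
No other condition on $c_r$ does as well. Let $q$ be odd and $U\subseteq\fqn$. By Theorem \ref{th:coset} and Lemma \ref{lem:min}, $\{B\in\cD_r:c_r(B)\in U\}$ is a $d$-code exactly when all differences of distinct elements of $U$ are non-squares. Such a set $U$ has at most $q^k$ elements. By a theorem of Blokhuis \cite{Blokhuis}, equality holds only for translates of the sets $\eta\fqk$ with $\eta$ a non-square.
\end{remark}

\section{Two further constructions}\label{sec:further}

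\subsection{Fields of odd square order}
The next construction uses quotients of skew polynomial rings in the manner of Sheekey \cite{Sheekey}. Santonastaso and Zhou \cite{SZ} obtained maximum Hermitian codes from such quotients by means of a unitary involution. Here we use an involution that is trivial on the center, and we describe it directly in terms of forms.

Let $q=q_0^2$ be odd, let $L=\F_{q_0^n}$, and let $\mu$ be a non-square in $\F_{q_0}$. In this subsection $\sigma$ generates $\mathrm{Gal}(L/\F_{q_0})$. Put
\[
E=L[T]/(T^2-\mu)=L\oplus\omega L,
\]
where $\omega$ is the class of $T$, and identify $\fq$ with $\F_{q_0}\oplus\omega\F_{q_0}$. Then $E$ is an $n$-dimensional $\fq$-algebra. It is a field for odd $n$ and a product of two fields for even $n$. Extend $\sigma$ to $E$ by fixing $\omega$. Its fixed ring is $\fq$, and the trace and norm of $E$ over $\fq$ are $\Tr(x)=\sum_{i=0}^{n-1}x^{\sigma^i}$ and $\N(x)=\prod_{i=0}^{n-1}x^{\sigma^i}$.

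The norm $E^*\to\fq^*$ is surjective. Its kernel is $\{x^{\sigma-1}:x\in E^*\}$, because this subgroup lies in the kernel and also has index $q-1$. We can therefore choose $\gamma,\delta\in E^*$ and $\nu\in L^*$ with
\[
\N(\gamma)=\omega,\qquad \N(\nu)=\mu,\qquad \delta\gamma^2=(\nu\delta)^\sigma .
\]
Define $\theta(x)=\gamma x^\sigma$ and $\beta(x,y)=\Tr(\delta xy)$. Then $\beta$ is a nondegenerate symmetric form on $E$, and
\begin{equation}\label{eq:theta}
\theta a=a^\sigma\theta\quad(a\in E),\qquad\theta^n=\omega,\qquad\beta(\theta x,\theta y)=\beta(x,\nu y).
\end{equation}

\begin{theorem}\label{th:R}
Let $q$ be an odd square and $2\le d\le n$ with $n-d$ even. Then
\[
\cR_{n,d}=\Big\{\sum_{i=0}^{n-d+1}\big(\beta(x,b_i\theta^iy)+\beta(b_i\theta^ix,y)\big):b_i\in L\Big\}
\]
is a maximum additive $d$-code in $\sS_n(q)$.
\end{theorem}

\begin{proof}
There are $q_0^{n(n-d+2)}=q^{n(n-d+2)/2}$ tuples $(b_i)$. It suffices to show that each nonzero tuple gives a form of rank at least $d$. Let $j$ be the largest index with $b_j\ne0$. If $j=0$ the form is nondegenerate, so let $j\ge1$.

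By \eqref{eq:theta}, the adjoint of $\theta$ with respect to $\beta$ is $\nu\theta^{-1}$. So the adjoint of $b\theta^i$ is $(\nu\theta^{-1})^ib=b'\theta^{-i}$, where $b'\in L$ and $\N(b')=\mu^i\N(b)$. The form is therefore $\beta(x,f(y))$ with
\[
f=\sum_{i=-j}^ja_i\theta^i,\qquad a_i\in L,\qquad \N(a_{-j})=\mu^j\N(a_j)\ne0 .
\]

Fix a homomorphism of $\fq$-algebras $\iota\colon E\to\Omega$, and identify $L$ with its image. The maps $\iota\theta^i$, $0\le i<n$, are nonzero multiples of the distinct homomorphisms $\iota\sigma^i$. Hence they are linearly independent and form a system of coordinates on $E\otimes_{\fq}\Omega$. In these coordinates $a\in L$ acts as $[a]$ and $\theta$ acts as $C(\omega)$. Thus $f$ has matrix $M(\omega)$, where $M(Y)=\sum_i[a_i]C^i$.

Apply Lemma \ref{lem:det} to $L/\F_{q_0}$. The polynomial $Y^j\Delta(Y)\in\F_{q_0}[Y]$ has degree $2j$, and its constant term is $\mu^j$ times its leading coefficient. Put $\kappa=n-\rank f$. The polynomial is divisible by $(Y-\omega)^\kappa$, and hence by $(Y^2-\mu)^\kappa$. So $\kappa\le j$. If $\kappa=j$, then $(-\mu)^j=\mu^j$, which forces $j$ to be even. Since $j\le n-d+1$ and $n-d+1$ is odd, we conclude that $\kappa\le n-d$.
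\end{proof}

\subsection{Characteristic two}
Let $q$ be even. For $B\in\sS_n(q)$ there is a unique linear form $\lambda_B$ with $B(x,x)=\lambda_B(x)^2$, and $\lambda_B$ depends additively on $B$. For a fixed linear form $h$, define
\[
\phi_h(B)(x,y)=B(x,y)+\lambda_B(x)h(y)+h(x)\lambda_B(y).
\]
Then $\lambda_{\phi_h(B)}=\lambda_B$, so $\phi_h$ is an additive involution of $\sS_n(q)$.

For $d=n$, the following theorem is the method by which Kantor and Williams modify symplectic semifields \cite{KW,Kantor}. The passage to alternating forms is also taken from that theory; see \cite{CCKS}. Our only addition is the observation that it works for every odd $d$.

\begin{theorem}\label{th:even}
Let $q$ be even and $d$ odd. If $\cC$ is a maximum $d$-code in $\sS_n(q)$, then so is $\phi_h(\cC)$.
\end{theorem}

\begin{proof}
Let $V$ be the underlying space. On $V\oplus\fq$ consider the alternating form
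\[
\widetilde B\big((x,a),(y,b)\big)=B(x,y)+(\lambda_B(x)+a)(\lambda_B(y)+b)+ab .
\]
The first two terms together have rank $\rank B+1$, so $\rank\widetilde B\ge\rank B$. As $\lambda_B$ vanishes on $\rad B$, we have $\rad B\oplus0\subseteq\rad\widetilde B$, so $\rank\widetilde B\le\rank B+1$. Alternating forms have even rank, and therefore $\rank\widetilde B=2\lceil\frac12\rank B\rceil$.

The substitution $(x,a)\mapsto(x,a+h(x))$ transforms $\widetilde B$ into $\widetilde{\phi_h(B)}$. Hence $\phi_h$ preserves $\lceil\frac12\rank B\rceil$. For odd $d$ it therefore preserves the condition $\rank B\ge d$.
\end{proof}

\section{Equivalence}\label{sec:equi}

We first decide when two codes from Theorem \ref{th:main} are equivalent, and then prove Theorem \ref{th:range}. For an $\fq$-linear code $\cC$, let $\cC_\Omega$ be its $\Omega$-span after extension of scalars. For $i,j\in\mathbb Z_n$, let $|i-j|\in[0,n/2]$ be their cyclic distance.

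\begin{theorem}\label{th:equi}
Let $q$ be odd, $n=2k$ and $d=2r+2$ with $1\le r<k$. Let $s,s'$ be coprime to $n$, let $\eta,\eta'\in\fqn$ be non-squares, and put $m=\gcd(q^k+1,q^r+1)$. Then $\cT_{n,d,s,\eta}$ and $\cT_{n,d,s',\eta'}$ are equivalent if and only if
\begin{itemize}
\item[(a)] $s'\equiv\pm s\pmod n$, and
\item[(b)] $\eta'/\eta^\rho$ is an $m$-th power in $\fqn$ for some $\rho\in\Aut(\fqn)$.
\end{itemize}
\end{theorem}

\begin{proof}
We abbreviate $\cT_{n,d,s,\eta}$ to $\cT_{s,\eta}$.

\textbf{Step 1: the common zeros.}
The quadratic forms $B(x,x)$ with $B\in(\cT_{s,\eta})_\Omega$ are spanned by
\[
x_ix_j\quad(|i-j|>r)\qquad\text{and}\qquad \eta^{\sigma^i}x_ix_{i+r}+\eta^{\sigma^{i+k}}x_{i+k}x_{i+k+r}\quad(0\le i<k).
\]
Indeed, by the shape of the Dickson matrices they lie in the span of these $n(k-r)$ forms, and the dimensions agree.

At a common zero we have $x_ix_{i+k}=0$, because $k>r$. So one term of each binomial vanishes, and then both do. The set of common zeros is therefore
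\[
X=\{x\in\Omega^n:x_ix_j=0\text{ whenever }|i-j|\ge r\}.
\]
This is a finite union of coordinate subspaces. As $\Omega$ is infinite, every maximal linear subspace of $X$ is a coordinate subspace. Each set of $r$ consecutive indices supports a maximal one, since any further index is at distance at least $r$ from one of its members. The sets $\{i-r+1,\dots,i\}$ and $\{i,\dots,i+r-1\}$ meet only in $i$. Hence the coordinate axes are exactly the one-dimensional intersections of maximal subspaces of $X$.

\textbf{Step 2: equivalences are monomial.}
Suppose that \eqref{eq:equiv} holds for $\cC=\cT_{s,\eta}$ and $\cC'=\cT_{s',\eta'}$. By \eqref{eq:scale}, $\rho$ carries $\cT_{s,\eta}$ to $\cT_{s,\eta^\rho}$. So $g$ maps the zero set of $\cT_{s',\eta'}$ onto that of $\cT_{s,\eta^\rho}$.

Changing $s$ only permutes the coordinates of $\fqn\otimes\Omega$. By Step 1, $g$ therefore permutes the coordinate axes. The first row of the matrix of $g$ lists the coefficients of $g$ as a $q$-polynomial, so $g(x)=ax^{q^j}$ for some $a$ and $j$. Absorbing the Frobenius power into $\rho$ and using \eqref{eq:scale}, we find that the two codes are equivalent if and only if
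\begin{equation}\label{eq:same}
\cT_{s',\eta'}=\cT_{s,\eta''},\qquad\text{where }\eta''=\eta^\rho a^{1+\sigma^r},
\end{equation}
for some $\rho\in\Aut(\fqn)$ and $a\in\fqn^*$.

\textbf{Step 3: the parameter $s$.}
Let $I_j=\{-j,\dots,j\}\subseteq\mathbb Z_n$, and write codewords as $\Tr(x\sum_i a_iy^{q^i})$. On $\cT_{s,\eta}$, the coefficient $a_i$ is identically zero exactly when $i\in sI_{r-1}$. It never takes the value $1$ exactly when $i\in sI_r$. So \eqref{eq:same} implies that multiplication by $e=s'/s \bmod n$ preserves both $I_{r-1}$ and $I_r$.

If $n=4$, then $e=\pm1$ automatically. Otherwise one of these two intervals, say $I$, has $3\le|I|\le n-3$. For such an interval, $|I\cap(I+t)|=|I|-1$ holds only for $t=\pm1$. From $I\cap(I+e)=e\,(I\cap(I+1))$ we get $e=\pm1$.

\textbf{Step 4: the parameter $\eta$.}
The relation $c_{-r}=c_r^{\sigma^{-r}}$ shows that $\cT_{n-s,\eta'}=\cT_{s,(\eta')^{\sigma^r}}$. Moreover, $\cT_{s,\eta_1}=\cT_{s,\eta_2}$ if and only if $\eta_1/\eta_2\in\fqk^*$. Hence \eqref{eq:same} can be satisfied if and only if (a) holds and, for some $\rho$,
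\[
\eta'/\eta^\rho\in\fqk^*\cdot\{a^{1+\sigma^r}:a\in\fqn^*\}.
\]
The right-hand side is the group of $\gcd(q^k+1,q^{sr}+1)$-th powers. This greatest common divisor is $q^{\gcd(k,sr)}+1$ if $k$ and $sr$ have the same $2$-adic valuation, and it is $2$ otherwise. Since $\gcd(s,2k)=1$, it equals $m$.
\end{proof}

\begin{remark}
For $d=n-2$ the equivalence problem was treated in \cite[Section 4]{TZ}. The criterion stated there omits the factor $\fqk^*$ that appears in Step 4. The factor matters when $4\mid k$.
\end{remark}

\begin{corollary}
Let $q=p^\ell$ with $p$ an odd prime, and let $\varphi$ be Euler's function. The codes $\cT_{n,d,s,\eta}$ with $\eta$ a non-square fall into at least $\varphi(n)m/(4n\ell)$ equivalence classes. In particular, if $6\mid n$, then $\sS_n(q)$ contains at least
\[
\frac{\varphi(n)\,(q^{n/6}+1)}{4n\ell}
\]
pairwise inequivalent maximum $(n/3+2)$-codes.
\end{corollary}

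\begin{proof}
There are $\varphi(n)/2$ pairs $\pm s$ and $m/2$ classes of non-squares modulo $m$-th powers, and $|\Aut(\fqn)|=n\ell$. For $r=n/6$ we have $k=3r$ and $m=q^r+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:range}]
\textbf{(a)} For $\fq$-linear codes, the existence of a form of rank one in $\cC_\Omega$ is invariant under equivalence. A classical code with even $d$ is equivalent to a code \eqref{eq:S} or to a puncture of one. The $\Omega$-span of \eqref{eq:S} contains all diagonal matrices, and in particular the form $x_0y_0$. Its restriction to the extension of any nonzero $\fq$-subspace has rank one. It thus suffices to find a maximum code whose span has no form of rank one.

The isotropic vectors of a form of rank one lie in a hyperplane. So it is enough that the common isotropic vectors of $\cC_\Omega$ span the whole space. Let $\eta$ be a non-square, and let $v_i$ denote the standard basis vectors.

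If $n$ is even, take $\cT_{n,d,1,\eta}$. Every $v_i$ is a common isotropic vector, because $c_0=0$.

If $n$ is odd, take the puncture of $\cT_{n+1,d+2,1,\eta}$ to $W_0=\ker\Tr$. Here $r=d/2\ge2$, so $c_0=c_1=0$. Hence the vectors $v_i-v_{i+1}$ are common isotropic vectors, and they span $W_0\otimes\Omega=\{x:\sum_ix_i=0\}$.

\textbf{(b)} Classical codes are $\fq$-linear. It therefore suffices to prove two facts about $\cR=\cR_{n,d}$ for $n-d$ even: if $d\ge3$, then $\cR$ is not $\fq$-linear; and if $d\ge4$, then some puncture of $\cR$ is not $\fq$-linear.

The maps $1,\theta,\dots,\theta^{n-1}$ are linearly independent over $E=L\oplus\omega L$, and $\theta^n=\omega$. Hence the maps $\theta^i$ with $-n<i\le n$ are linearly independent over $L$. For $d\ge3$, the forms in $\cR$ involve only those $\theta^i$ with $|i|\le n-2$. On the other hand,
\[
\omega(a_{-1}\theta^{-1}+a_0+a_1\theta)=a_{-1}\theta^{n-1}+a_0\theta^n+\mu a_1\theta^{1-n}.
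\]
So the subcode $\cR_{n,n}\subseteq\cR$, which has size $q^n$, satisfies $\omega\cR_{n,n}\cap\cR=0$. The $\fq$-span $\cR'$ of $\cR$ thus has $|\cR'|\ge q^n|\cR|$. This proves the first fact.

Suppose that $\cR|_W$ is $\fq$-linear for every hyperplane $W$. Then $\cR'|_W=\cR|_W$. Exactly $q^n$ symmetric forms vanish on $W\times W$. It follows that $\cR'$ contains all of them and that $|\cR'|=q^n|\cR|$. As $W$ varies, $\cR'$ contains every form of rank one, so $\cR'=\sS_n(q)$. Comparing sizes gives
\[
n(n+1)/2=n+n(n-d+2)/2,
\]
that is, $d=3$. This proves the second fact.

\textbf{(c)} Let $\cC$ be a code \eqref{eq:S} if $n-d$ is even, and a puncture of one otherwise. It contains a form $B$ with $\lambda_B\ne0$, namely $\Tr(b^2xy)$ or its restriction, for a suitable $b$. Choose $h$ linearly independent of $\lambda_B$, and choose $c\in\fq\setminus\F_2$.

By Theorem \ref{th:even}, $\phi_h(\cC)$ is a maximum $d$-code. If it were $\fq$-linear, it would contain
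\[
c\,\phi_h(B)+\phi_h(cB)=(c+\sqrt c)\big(\lambda_B(x)h(y)+h(x)\lambda_B(y)\big).
\]
This form has rank $2<d$, a contradiction. So $\phi_h(\cC)$ is not classical.
\end{proof}

\section{Conclusive remarks}\label{sec:conclu}

Theorems \ref{th:main} and \ref{th:equi} determine, for all $q$ and all even $n$ and $d$ with $4\le d\le n$, which of the codes $\cT_{n,d,s,\eta}$ are maximum and which of those are equivalent. In particular, the question raised in \cite{TZ} has an affirmative answer.

Theorem \ref{th:range} does not cover all parameters. It leaves out $q=2$, the case where $q$ and $d$ are both even, and the case where $d$ is odd and $q$ is an odd non-square. Some exceptions are unavoidable. Every semifield of order $8$ is a field, so every maximum $3$-code in $\sS_3(2)$ is classical. More generally, for prime $q$ and $n=d=3$, Menichetti's classification \cite{Menichetti} leaves only fields and twisted fields. We do not know whether non-classical maximum $d$-codes exist for all $3\le d\le n-2$ in the three remaining cases.

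\end{document}
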